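\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title{Reconstruction of a two-color scenery in any dimension with a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A branching random walk moves through an i.i.d.\ coloring of $\Z^d$, and we observe its genealogical tree, marked with the colors seen by the particles. We prove that this determines the coloring almost surely up to isometry, in every dimension and for every non-constant color distribution. In particular two colors suffice, where Matzinger, Pachon and Popov \cite{MPP} required $2d+1$ equiprobable ones. The reconstruction is also asymptotically as fast as possible: all sites visited by time $t$ are recovered by time $t+(\ln t)^{1+\varepsilon}$. Consequently a box of size $n$ takes time linear in $n$, instead of the earlier $n^4$, and we find the exact constant.
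\end{abstract}

\section{Introduction}
A \emph{scenery} is a map $\xi:\Z^d\to\{0,\dots,\kappa-1\}$, whose values are called colors. A random walker reports the colors it meets, but not its positions. The \emph{scenery reconstruction problem} is to recover $\xi$ from these reports, up to an isometry of the lattice.

Lindenstrauss \cite{Lin} constructed sceneries on $\Z$ for which this is impossible, so one usually takes $\xi$ at random. On $\Z$, Matzinger \cite{Mat} proved that a uniform i.i.d.\ scenery with two colors can be reconstructed almost surely. On $\Z^2$, L\"owe and Matzinger \cite{LM} obtained reconstruction with a very large number of colors.

For $d\ge3$ a single walker misses most sites, and it is natural to use a branching random walk. Popov and Pachon \cite{PP} did so with particles that see a window around their position. Matzinger, Pachon and Popov \cite{MPP} removed the window for uniform sceneries with $\kappa\ge2d+1$ colors. They recover a box of size $4n$ from the first $n^4$ generations. To our knowledge this is the best previous result for the model. The bound on $\kappa$ comes from a union bound: there are $(2d)^k$ paths of length $k$ from a site, and each suitable one imitates a given word with probability about $\kappa^{-k}$.

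Here we remove the restrictions on the number of colors and on their distribution, and we determine the time needed to first order. The method is statistical. We count small colored trees in the genealogy, and show that signed combinations of these counts single out individual sites. The genealogy is part of the observation in \cite{MPP}, although the algorithm there only inspects lines of descent. Our proof does use the branch points. We do not settle whether two colors suffice when the genealogy is hidden, or for a single walker on $\Z^2$.

Among related problems, Benjamini and Kesten \cite{BK} showed that for $d\le 2$ a fixed two-color scenery can be distinguished from almost every other one by a single walker. Nguyen \cite{Ng} recently determined how many colors are needed to recover an unknown finite graph from a color record. See \cite{dHS} for a survey and for the origin of these questions in ergodic theory.

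\section{Model and Statement of Results}
Let $d\ge1$ and $\kappa\ge2$. The colors $\xi(z)$, $z\in\Z^d$, are i.i.d.\ in $\{0,\dots,\kappa-1\}$, and we assume only that \emph{their law is not a point mass}.

The branching random walk is independent of $\xi$ and starts with one particle at the origin. At each step every particle is independently replaced by a random number of children. Each child is placed at a uniformly chosen neighbor of its parent's site, independently of the others. The number of children is at least one, has finite variance and mean $m$, and is at least two with probability $b>0$. The model of \cite{MPP} is the case of at most two children, where $m=1+b$.

Write $S(v)$ for the position of the particle $v$, $N_t$ for the size of generation $t$, and $\eta_t(z)$ for the number of its particles at $z$. Let $R_t$ be the set of sites visited up to time $t$. The \emph{observation} $\chi$ is the genealogical tree with each $v$ colored by $\xi(S(v))$, and $\chi_t$ is its restriction to the generations up to $t$. Two sceneries are \emph{equivalent}, written $\xi\sim\xi'$, if $\xi'=\xi\circ\sigma$ for an isometry $\sigma$ of $\Z^d$.

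\begin{theorem}\label{main}
For every $d\ge1$, every $\kappa\ge2$ and every offspring law as above, there is a measurable map $\Lambda$ from colored trees to sceneries such that
$$\Prob(\Lambda(\chi)\sim\xi)=1.$$
The map does not depend on the law of the colors.
\end{theorem}

We use the $\ell^1$ norm $|\cdot|$ on $\Z^d$, its balls $B(x,r)$, and the boxes $\K(n)=[-n,n]^d\cap\Z^d$. Neighboring sites are written $x\sim y$. Constants $c,C>0$, constants in $O(\cdot)$, and the meaning of ``large'' may depend on the model and on the exponent $\gamma$ below.

Theorem \ref{main} follows from a finite statement about an algorithm $\Lambda^{t,s}$, which reads $\chi_{t+2s}$ and outputs a set $D\subset\Z^d$ with a coloring $\hat\xi$ of $D$.

\begin{theorem}\label{finite}
Let $\gamma\in(0,1)$. For all large $s$ and all $t>s$, with probability at least $1-t^{2d}\exp(-s^\gamma)$ there is an isometry $\sigma$ such that
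$$\hat\xi=\xi\circ\sigma\ \text{ on } D,\qquad R_t\subset\sigma(D)\subset B(0,2t+1),\qquad |\sigma(0)|\le s+2 .$$
\end{theorem}

For any $\varepsilon>0$, a delay $2s$ of about $(\ln t)^{1+\varepsilon}$ therefore suffices to recover all of $R_t$ with probability tending to one. Apart from this delay nothing better is possible, since $\chi_t$ does not depend on the colors outside $R_t$.

As in \cite{MPP}, say that an algorithm \emph{reconstructs $\K(n)$} if it outputs the restriction of $\xi\circ\sigma$ to $\K(n)$ for some isometry with $\sigma(0)\in\K(\sqrt n)$. Put
$$I(a)=\tfrac{1+a}2\ln(1+a)+\tfrac{1-a}2\ln(1-a),\qquad u=\max\{a\in[0,1]:I(a)\le\ln m\}.$$

\begin{corollary}\label{box}
(a) There is $C$ such that, for large $n$, $\K(n)$ can be reconstructed from $\chi_{Cn}$ with probability at least $1-\exp(-n^{1/3})$.

(b) If $T>d/u$, then $\K(n)$ can be reconstructed from $\chi_{Tn}$ with probability tending to one. If $T<d/u$, the success probability of every algorithm tends to zero.
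\end{corollary}

\subsection{Main Ideas}
Let $P$ be the transition operator of simple random walk, so that $Pf(x)=\frac1{2d}\sum_{y\sim x}f(y)$. A \emph{motif} $\tau$ is a finite ordered rooted tree in which every vertex has at most two children and is labeled by a set of colors. Its \emph{size} is its number of vertices. For any scenery $\zeta$ define recursively
$$\tau^\zeta(x)=\one\{\zeta(x)\text{ is in the label of the root}\}\prod_iP\tau_i^\zeta(x),$$
where the $\tau_i$ are the subtrees of the children of the root. This is the probability that a walk indexed by $\tau$ and started at $x$ sees only permitted colors.

\begin{example}
Let $\tau$ consist of a root that permits all colors and two leaves labeled $\{1\}$. Then $\tau^\zeta(x)$ is the square of the fraction of neighbors of $x$ that have color $1$. Branch points thus allow us to multiply functions.
\end{example}

A \emph{test} $\varphi$ is a finite real linear combination of motifs, and $\varphi^\zeta$ is defined by linearity. Its size is the largest size of its motifs, and $\|\varphi\|$ is the sum of the absolute values of its coefficients. Thus $|\varphi^\zeta|\le\|\varphi\|$. The constant $1$ is a test of size one. Adding a new root that permits all colors, or intersecting the label of the root with $\{c\}$, gives tests $P\varphi$, $\varphi\star\psi$ and $\one_c\varphi$ with
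$$(P\varphi)^\zeta=P\varphi^\zeta,\qquad(\varphi\star\psi)^\zeta=P\varphi^\zeta\cdot P\psi^\zeta,\qquad(\one_c\varphi)^\zeta=\one\{\zeta=c\}\,\varphi^\zeta .$$
Their norms are at most $\|\varphi\|$, $\|\varphi\|\|\psi\|$ and $\|\varphi\|$. Throughout,
$$L=\lfloor s/\ln s\rfloor .$$
We call $\zeta$ \emph{resolved on} a set $B$ if for each $x\in B$ there is a test $\varphi_x$ of size at most $L$ and norm at most $e^L$ such that
\begin{equation}\label{resolved}
P\varphi_x^\zeta(y)=\one\{y=x\}\qquad\text{for all }y\in B .
\end{equation}

The proof rests on three observations.

First, a particle typically has exponentially many descendants after $s$ steps. Counting motifs among them measures averages of $\tau^\xi$ with exponentially small error. Since $L=o(s)$, we can afford tests of norm $e^{O(L)}$.

Second, a random scenery is resolved on balls of radius $2s$. Let $T_a$ be the Chebyshev polynomials. Then $T_a(P)\xi$ solves a discrete wave equation in the time $a$, with random initial data. Its correlation in time between two sites is close to zero unless the sites coincide. This gives a rough peak at any chosen site, which repeated multiplication sharpens. The device is borrowed from the correlation of diffuse wave fields in acoustics \cite{LW}.

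Third, two resolved sceneries that explain the same counts agree locally. This is a quantitative relative of Kruskal's uniqueness theorem for three-way arrays \cite{Kru} and of its applications to hidden Markov models and Markov models on trees \cite{Cha,AMR}. We give a direct proof.

\subsection{The algorithm $\Lambda^{t,s}$ for reconstructing the visited sites}
We regard siblings as ordered, independently of their positions and progeny. If the tree is given without an order, average the counts below over all orders. A motif \emph{occurs at} a particle $w$ if it can be mapped into the tree with the root going to $w$, $i$th children going to $i$th children, and every vertex going to a particle whose color is in its label.

For a particle $v$, let $\nu_v(z)$ be the number of descendants of $v$ at $z$ that are $s$ or $s+1$ generations below $v$. Let $M_v$ be the total mass of $\nu_v$. We observe $M_v$, but not $\nu_v$. Write $\langle\nu,f\rangle=\sum_z\nu(z)f(z)$.

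\begin{enumerate}
\item \textbf{First phase: Counting motifs.} Take each $v$ of generation at most $t$ with $M_v\ge m^{s/2}$, and each motif $\tau$ of size at most $9L$. Count the descendants of $v$, $s$ or $s+1$ generations below it, at which $\tau$ occurs. Divide by $b^{k(\tau)}$, where $k(\tau)$ is the number of vertices of $\tau$ with two children, and call the result $Z_v(\tau)$.

\item \textbf{Second phase: Certifying patches.} A \emph{patch} is a coloring of $B(0,L)$. A particle $v$ from the first phase \emph{certifies} a patch if the patch extends to a scenery $\zeta$ that is resolved on $B(0,2s)$, and there is a finite measure $\nu'$ on $\Z^d$ such that
\begin{equation}\label{cert}
\nu'\ge M_v^{0.7}\ \text{ on }B(0,L+3),\qquad |Z_v(\tau)-\langle\nu',\tau^\zeta\rangle|\le M_v^{0.6}
\end{equation}
for all motifs $\tau$ of size at most $9L$.

\item \textbf{Third phase: Selecting a seed.} Let $\omega_0$ be the first patch, in some fixed order, that is certified by the initial particle.

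\item \textbf{Fourth phase: Assembling the patches.} A \emph{chain} consists of a nearest neighbor path $0=z_0,\dots,z_k$ and certified patches $\omega_0,\dots,\omega_k$, starting with the seed, such that
$$\omega_{i+1}(y)=\omega_i(y+z_{i+1}-z_i)\qquad\text{for }|y|\le L-1 .$$
Let $D$ be the set of endpoints of chains, and put $\hat\xi(z_k)=\omega_k(0)$.
\end{enumerate}
If there is no seed, or if two chains conflict, the output is empty. For large $s$ only $\chi_{t+2s}$ is used. The algorithm is a function of a finite colored tree, and so it is measurable. We make no claim about its computational cost. Assembling overlapping pieces from a seed, and the passage to the limit in Section \ref{infinite}, follow the scheme of \cite{MPP}.

\section{Proof of Theorem \ref{finite}}
Let $s$ be large and $t>s$. We may assume $t\le\exp(s^\gamma)$, as otherwise there is nothing to prove.

\subsection{First phase}
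\begin{lemma}\label{growth}
There is $c>0$ such that, with probability at least $1-e^{-cs}$, the measure $\eta_s+\eta_{s+1}$ has total mass at most $m^{1.1s}$ and gives mass at least $m^{0.8s}$ to every site of $B(0,cs)$.
\end{lemma}
\begin{proof}
The first claim is Markov's inequality. For the second, let $j=\lfloor\delta s\rfloor$ with $\delta>0$ small. If $Y$ particles of generation $i$ have at least two children, then $N_i/N_{i+1}\le1-Y/(2N_i)$. Hence $\E[1/N_j]\le(1-b/2)^j$, and $N_j\ge e^{bj/4}$ outside an event of probability at most $e^{-bj/4}$.

Fix $z\in B(0,j)$, and take $k\in\{s-j,s+1-j\}$ such that $j+k$ has the parity of $|z|$. Consider a particle of generation $j$, at a site $y$. The standard lower bound $P^k(y,z)\ge ck^{-d/2}\exp(-C|y-z|^2/k)$ gives $P^k(y,z)\ge e^{-C\delta^2s}$ for large $s$, with $C$ independent of $\delta$. Let $W$ be the number of its descendants at $z$ after $k$ steps. For small $\delta$,
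$$\E W=m^kP^k(y,z)\ge2m^{0.8s},\qquad \E W^2\le\E N_k^2=O(m^{2k}).$$
By the Paley--Zygmund inequality, $\Prob(W\ge m^{0.8s})\ge ce^{-2C\delta^2s}$. Choose $\delta$ so that also $2C\delta<b/8$. The probability that $e^{bj/4}$ independent particles all fail is then at most $\exp(-ce^{b\delta s/8})$. Now sum over $z$.
\end{proof}

For $x\in R_t$, let $v_x$ be the first particle to visit $x$, with ties broken by the order of the tree. Its descendants form a new branching random walk started at $x$. Let $A_1$ be the event that, for all $x\in R_t$,
$$M_{v_x}\le m^{1.1s}\qquad\text{and}\qquad\nu_{v_x}\ge m^{0.8s}\ \text{ on }B(x,L+4).$$
Lemma \ref{growth} gives $\Prob(A_1^c)\le Ct^de^{-cs}$.

\begin{lemma}[The first phase works]\label{counts}
Let $A_2$ be the event that
$$|Z_v(\tau)-\langle\nu_v,\tau^\xi\rangle|\le M_v^{0.6}$$
for all $v$ and $\tau$ considered in the first phase. Then $\Prob(A_2^c)\le e^{-s}$.
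\end{lemma}
\begin{proof}
Fix $v$, $\tau$ and $j\in\{s,s+1\}$. Condition on $\xi$ and on the process up to $j$ generations below $v$. Suppose $v$ has $n$ descendants $w$ in that generation. The events that $\tau$ occurs at these $w$ are independent, with probabilities $b^{k(\tau)}\tau^\xi(S(w))$. By Hoeffding's inequality, the number of occurrences differs from its mean by more than $\max(n,m^{s/2})^{0.55}$ with probability at most $2\exp(-m^{s/20})$.

Suppose this happens for neither value of $j$, and $M_v\ge m^{s/2}$. Then the error in $Z_v(\tau)$ is at most $2b^{-9L}M_v^{0.55}\le M_v^{0.6}$. There are $e^{O(L)}$ motifs, and the expected number of particles $v$ is at most $(t+1)m^t$. Since $t\le\exp(s^\gamma)$, a union bound finishes the proof.
\end{proof}

\subsection{Second phase}
We first show that $\xi$ is resolved, starting with the rough peaks. Fix a color $c_0$ of probability $p\in(0,1)$, and put
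$$X(z)=\frac{\one\{\xi(z)=c_0\}-p}{\sqrt{p(1-p)}} .$$
Recall that $T_a(\cos\omega)=\cos a\omega$. For an integer $r\ge 1$ define
\begin{equation}\label{peak}
Y_a=T_a(P)X,\qquad F_x(z)=\frac2r\sum_{a}Y_a(x)Y_a(z),
\end{equation}
where $a$ runs over the $r$ odd numbers $1,3,\dots,2r-1$.

We use the Hanson--Wright inequality \cite[Theorem 1.1]{RV} in the following form. If the $X(z)$ are independent, centered and bounded by $K$, then for every finite matrix $H$ and every $h>0$,
$$\Prob\big(|X^{\mathsf T}HX-\E X^{\mathsf T}HX|>h\big)\le2\exp\Big(-c_K\min\Big\{\frac{h^2}{\|H\|_{\rm HS}^2},\frac h{\|H\|_{\rm op}}\Big\}\Big).$$

\begin{lemma}\label{rough}
Let $\varepsilon,\beta\in(0,1)$. There is $c>0$ such that for all large $r$ and all $x,z\in\Z^d$,
$$\Prob\big(|F_x(z)-\one\{z=x\}|>\varepsilon\big)\le2\exp(-cr^{1-\beta}).$$
\end{lemma}
\begin{proof}
Let $\lambda(\theta)=d^{-1}\sum_i\cos\theta_i$, and let $\mu$ be its law when $\theta$ is uniform on $[0,2\pi)^d$. For a polynomial $Q$, the entry $Q(P)(x,z)$ is the average of $Q(\lambda(\theta))e^{i\theta\cdot(x-z)}$.

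Let $U$ and $V$ be the matrices whose $r$ columns are the vectors $T_a(P)\one_{\{x\}}$ and $T_a(P)\one_{\{z\}}$ respectively. Then $F_x(z)=X^{\mathsf T}HX$ with $H=\frac2rUV^{\mathsf T}$. Since $2T_a^2=1+T_{2a}$,
$$\E F_x(z)=\operatorname{tr}H=\one\{z=x\}+\frac1r\sum_aT_{2a}(P)(x,z).$$
The last term is at most $\int|r^{-1}\sum_aT_{2a}|\,d\mu$ in absolute value. At the point $\cos\omega$ the integrand equals $|\sin(4r\omega)/(2r\sin2\omega)|$. It is bounded by $1$ and tends to zero except at three points of $[-1,1]$. As $\mu$ has no atoms, $\E F_x(z)\to\one\{z=x\}$ uniformly in $x$ and $z$.

Next let $\alpha$ be a unit vector in $\mathbb R^r$ and $Q=\sum_a\alpha_aT_a$. Then
$$\|U\alpha\|_2^2=\int Q^2\,d\mu,\qquad\sup_{[-1,1]}Q^2\le r,\qquad\int_{-1}^1Q^2\le\int_0^\pi Q(\cos\omega)^2\,d\omega=\frac\pi2 .$$
For $d=1$ we get $\|U\alpha\|_2^2=1/2$. For $d\ge2$, the measure $\mu$ is a convolution of at least two scaled arcsine densities, each of which is in $L^q$ for all $q<2$. By Young's inequality $\mu$ has a density in $L^{1/\beta}$, and H\"older's inequality gives $\int Q^2\,d\mu\le Cr^\beta$.

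Thus $\|U\|_{\rm op}^2$ and $\|V\|_{\rm op}^2$ are at most $Cr^\beta$. Also $\|V\|_{\rm HS}^2\le r$, since $|T_a|\le1$ on $[-1,1]$. It follows that both $\|H\|_{\rm op}$ and $\|H\|_{\rm HS}^2$ are at most $Cr^{\beta-1}$. Apply the Hanson--Wright inequality with $h=\varepsilon/2$.
\end{proof}

\begin{lemma}\label{resolve}
Let $\gamma'\in(\gamma,1)$. For large $s$, the scenery $\xi$ is resolved on $B(0,2s)$ with probability at least $1-\exp(-s^{\gamma'})$.
\end{lemma}
\begin{proof}
Put
$$r=\lfloor s/(\ln s)^3\rfloor,\quad\ell=\lceil d\ln s\rceil,\quad q=P^2(0,0)=\frac1{2d},\quad\varepsilon=\frac{q^2}8,\quad A=B(0,3s).$$
By Lemma \ref{rough} with $\beta<1-\gamma'$, with the required probability
\begin{equation}\label{good}
|F_x(z)-\one\{z=x\}|\le\varepsilon\qquad\text{for all }x,z\in A .
\end{equation}
Fix a scenery $\xi$ that satisfies (\ref{good}). The coefficients of our tests may depend on it.

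\emph{Step 1: sharpening a peak.} Let $x\in B':=B(0,2s+1)$. For odd $a$, the polynomial $T_a(\lambda)$ is divisible by $\lambda$, and the absolute values of its coefficients sum to at most $3^a$. So (\ref{peak}) shows that $F_x=P\psi^\xi$ for a test $\psi$ of size at most $2r$ and norm $e^{O(r)}$. Define tests $g_0=1$ and $g_{j+1}=\psi\star(Pg_j)$, so that $g_{j+1}^\xi=F_x\cdot P^2g_j^\xi$. Define also functions
$$f_0=1,\qquad f_{j+1}=\one_AF_x\cdot P^2f_j .$$
By induction $f_j=g_j^\xi$ on $B(0,3s-2j)$. In particular $f_\ell=g_\ell^\xi$ on $B'$.

Write $f_j=a_j\one_{\{x\}}+h_j$ with $h_j(x)=0$. We claim that $a_j>0$ and $\|h_j\|_\infty\le qa_j/2$ for $j\ge1$. For $j=1$ this follows from (\ref{good}). If it holds for $j$, then
$$a_{j+1}\ge(1-\varepsilon)(qa_j-\|h_j\|_\infty)\ge\frac{qa_j}4,\qquad\|h_{j+1}\|_\infty\le\varepsilon a_j\le\frac{qa_{j+1}}2,$$
which proves the claim.

Since $P$ is a contraction of $\ell^1$, we also have $\|h_{j+1}\|_1\le\varepsilon(a_j+\|h_j\|_1)$. Hence $w_j=\|h_j\|_1/a_j$ satisfies $w_{j+1}\le(1+w_j)/4$, with $w_1\le|A|$. This gives $w_\ell\le\frac13+4^{1-\ell}|A|\le\frac12$. The test $\vartheta_x=g_\ell/a_\ell$ therefore has size $O(r\ell)$ and norm $e^{O(r\ell)}$, and
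$$\vartheta_x^\xi(x)=1,\qquad\sum_{y\in B'\setminus\{x\}}|\vartheta_x^\xi(y)|\le\frac12 .$$

\emph{Step 2: exact interpolation.} The matrix $(\vartheta_x^\xi(y))_{x,y\in B'}$ is the identity plus a matrix whose absolute row sums are at most $1/2$. By the Neumann series, every function $f$ on $B'$ can be written as $\sum_x\alpha_x\vartheta_x^\xi$ on $B'$, with $\|\alpha\|_1\le2\|f\|_1$.

\emph{Step 3: inverting $P$.} Let $n=4s+1$. Conditioning on all coordinates of $\theta$ but one shows that $\mu([-h,h])\le C\sqrt h$. By a union bound for a uniformly random shift, there is $\theta_0$ such that $|\lambda|\ge cn^{-2d}$ on the grid $\Theta=\theta_0+\frac{2\pi}n\{0,\dots,n-1\}^d$. Put
$$E(z)=\operatorname{Re}\ n^{-d}\sum_{\theta\in\Theta}\frac{e^{i\theta\cdot z}}{\lambda(\theta)} .$$
Then $|E|\le Cn^{2d}$ and $PE(z)=\cos(\theta_0\cdot z)\one\{z\in n\Z^d\}$. So $PE(z)=\one\{z=0\}$ for $|z|\le4s$.

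For $x\in B(0,2s)$, apply Step 2 to $f=E(\cdot-x)$. The resulting test satisfies (\ref{resolved}) on $B(0,2s)$. Its size and the logarithm of its norm are $O(r\ell)=O(s/(\ln s)^2)$, which is less than $L$.
\end{proof}

Let $A_3$ be the event that $\xi$ is resolved on $B(x,2s)$ for every $x\in B(0,t+1)$. By Lemma \ref{resolve} and translation invariance, $\Prob(A_3^c)\le Ct^d\exp(-s^{\gamma'})$.

The next lemma is deterministic. It is what excludes false patches.

\begin{lemma}\label{identify}
Let $s$ be large and $M\ge m^{s/2}$. Let $\xi$ and $\zeta$ be any sceneries that are resolved on $B(x_0,2s)$ and $B(0,2s)$ respectively. Let $\nu$ and $\nu'$ be finite measures such that $\nu$ is supported in $B(x_0,s+1)$ and $\nu'\ge M^{0.7}$ on $B(0,L+3)$. Suppose that
\begin{equation}\label{close}
|\langle\nu,\tau^\xi\rangle-\langle\nu',\tau^\zeta\rangle|\le2M^{0.6}
\end{equation}
for all motifs $\tau$ of size at most $9L$. Then $\zeta=\xi\circ\sigma$ on $B(0,L)$ for an isometry $\sigma$ such that $\sigma(0)$ is within distance one of the support of $\nu$.
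\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of sites within distance one of the support of $\nu$, so that $|\Gamma|=O(s^d)$. Let $\varphi_x$ and $\varphi'_z$ be the tests of (\ref{resolved}) for $\xi$ and $\zeta$. For a test $g$ write
$$V_x(g)=Pg^\xi(x),\qquad U_z(g)=Pg^\zeta(z).$$
Put $\psi_x=\varphi_x\star\varphi_x$. Then $\psi_x^\xi=\one_{\{x\}}$ on $B(x_0,2s)$, and $\psi_x^\zeta(z)=U_z(\varphi_x)^2$. Define
$$k(y,x)=U_y(\psi_x)=\frac1{2d}\sum_{z\sim y}U_z(\varphi_x)^2\ \ge0 .$$
Call a test \emph{small} if it has size at most $2L+1$ and norm $e^{O(L)}$. Write $\alpha\approx\alpha'$ if $|\alpha-\alpha'|\le e^{O(L)}m^{-s/80}$. This error is smaller than any negative power of $s$.

\emph{Step 1: an identity between sums of squares.} For a small test $g$ let
$$\varphi=g\star g-\sum_{x\in\Gamma}V_x(g)^2\,\psi_x .$$
Then $\varphi^\xi$ vanishes on $\Gamma$. So $P\varphi^\xi$ vanishes on the support of $\nu$, and $\langle\nu,(\varphi\star\varphi)^\xi\rangle=0$. The test $\varphi\star\varphi$ has size at most $8L+7\le9L$. By (\ref{close}),
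$$\sum_y\nu'(y)\,U_y(\varphi)^2\le2M^{0.6}\|\varphi\|^2 .$$
All terms are nonnegative. For $y\in B(0,L+3)$ we therefore get $|U_y(\varphi)|\le\sqrt2M^{-1/20}\|\varphi\|$, that is,
\begin{equation}\label{squares}
\Big|\frac1{2d}\sum_{z\sim y}U_z(g)^2-\sum_{x\in\Gamma}k(y,x)V_x(g)^2\Big|\le e^{O(L)}m^{-s/40}.
\end{equation}

\emph{Step 2: the map $\sigma$.} The small test $g=1-\sum_{x\in\Gamma}\varphi_x$ has $V_x(g)=0$ for all $x\in\Gamma$. By (\ref{squares}), $\sum_{x\in\Gamma}U_z(\varphi_x)\approx1$ for each $z\in B(0,L+2)$. So we can choose $\sigma(z)\in\Gamma$ with $U_z(\varphi_{\sigma(z)})\ge1/(2|\Gamma|)$. Then
\begin{equation}\label{delta}
k(y,\sigma(z))\ge\frac1{2d}U_z(\varphi_{\sigma(z)})^2\ge\delta:=\frac1{8d|\Gamma|^2}\qquad\text{for all }y\sim z .
\end{equation}

\emph{Step 3: $z$ and $\sigma(z)$ respond alike to tests.} We claim that
\begin{equation}\label{alike}
V_{\sigma(z)}(g)\approx U_z(g)\qquad\text{for all small $g$ and all }z\in B(0,L+2).
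\end{equation}
Let $y_\pm=z\pm e_1$. Their only common neighbor is $z$. Put
$$g_0=g-U_z(g)\cdot1,\qquad g_-=\sum_{w\sim y_+}U_w(g_0)\,\varphi'_w,\qquad g_+=g_0-g_- .$$
These tests are small. By (\ref{resolved}), $U_w(g_+)=0$ for all $w\sim y_+$. Since $U_z(g_0)=0$, also $U_w(g_-)=0$ for all $w\sim y_-$. Apply (\ref{squares}) to $g_\pm$ at $y_\pm$. The first sum vanishes, and the second is at least $\delta V_{\sigma(z)}(g_\pm)^2$. Hence $V_{\sigma(z)}(g_\pm)\approx0$. So $V_{\sigma(z)}(g_0)\approx0$, which is (\ref{alike}).

\emph{Step 4: $\sigma$ preserves edges and colors.} Let $z,w\in B(0,L+2)$. By (\ref{alike}), $V_{\sigma(w)}(\varphi'_z)\approx\one\{w=z\}$, and so $\sigma$ is injective. If $w\sim z$, take $g=\one_{\zeta(w)}\psi_{\sigma(w)}$. By (\ref{delta}), $U_z(g)\ge\delta$. On the other hand,
$$V_{\sigma(z)}(g)=P(\sigma(z),\sigma(w))\,\one\{\xi(\sigma(w))=\zeta(w)\}.$$
By (\ref{alike}) this is not zero. Thus $\sigma(z)\sim\sigma(w)$ and $\xi(\sigma(w))=\zeta(w)$.

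\emph{Step 5: $\sigma$ is an isometry on $B(0,L)$.} For $z\in B(0,L)$, the formula $\sigma(z+e)=\sigma(z)+O_ze$ defines a permutation $O_z$ of the $2d$ unit vectors. If $e\perp e'$, then $\sigma(z+e+e')$ is a common neighbor of $\sigma(z+e)$ and $\sigma(z+e')$ other than $\sigma(z)$. This forces
$$O_ze\perp O_ze',\qquad\sigma(z+e+e')=\sigma(z)+O_ze+O_ze' .$$
A permutation that preserves perpendicularity also preserves opposite pairs, so $O_z$ is a linear isometry. If also $z+e\in B(0,L)$, then $O_{z+e}$ agrees with $O_z$ on every $e'\perp e$ and on $-e$. Hence $O_z$ does not depend on $z$, and $\sigma(z)=\sigma(0)+O_0z$ on $B(0,L)$.
\end{proof}

Let $R_t^+$ be the set of sites within distance one of $R_t$.

\begin{lemma}[The second phase works]\label{second}
On $A_1\cap A_2\cap A_3$ the following hold.
\begin{itemize}
\item[(a)] Every certified patch is the restriction of $\xi\circ\sigma$ for an isometry with $|\sigma(0)|\le t+s+2$. For a patch certified by the initial particle, we can take $\sigma(0)\in R_{s+1}^+$.
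\item[(b)] If $x\in R_t$ and $\sigma$ is an isometry with $|\sigma(0)-x|\le1$, then $v_x$ certifies the restriction of $\xi\circ\sigma$ to $B(0,L)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $v$ certifies a patch, then (\ref{cert}) and $A_2$ give (\ref{close}) with $\nu=\nu_v$ and $M=M_v$. So (a) follows from $A_3$ and Lemma \ref{identify} with $x_0=S(v)$.

For (b), take $v=v_x$, $\zeta=\xi\circ\sigma$ and $\nu'=\nu_v\circ\sigma$. By $A_3$, $\zeta$ is resolved on $B(0,2s)$. By $A_1$, we have $M_v\ge m^{s/2}$ and $\nu'\ge m^{0.8s}\ge M_v^{0.7}$ on $B(0,L+3)$. Finally $\langle\nu',\tau^\zeta\rangle=\langle\nu_v,\tau^\xi\rangle$, so $A_2$ gives the rest of (\ref{cert}).
\end{proof}

\subsection{Third and fourth phases}
\begin{lemma}\label{unique}
Let $A_4$ be the event that $\xi\circ\sigma$ and $\xi\circ\sigma'$ differ somewhere on $B(0,L-1)$ whenever $\sigma\ne\sigma'$ are isometries with $\sigma(0),\sigma'(0)\in B(0,4t)$. Then $\Prob(A_4^c)\le Ct^{2d}e^{-cL}$.
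\end{lemma}
\begin{proof}
Fix $\sigma\ne\sigma'$. The set where they agree is empty or a proper affine subspace, so it meets some coordinate axis in at most one point. Hence $\sigma(z)\ne\sigma'(z)$ for at least $2L-2$ sites $z\in B(0,L-1)$. Each of the pairs $\{\sigma(z),\sigma'(z)\}$ meets at most two others, so we can select a third of them that are disjoint. These are monochromatic independently, each with a fixed probability less than one. There are $O(t^{2d})$ choices of $(\sigma,\sigma')$.
\end{proof}

\begin{lemma}[The algorithm $\Lambda^{t,s}$ works]\label{works}
On $A_1\cap A_2\cap A_3\cap A_4$ the conclusion of Theorem \ref{finite} holds.
\end{lemma}
\begin{proof}
The initial particle is $v_0$, so a seed exists by Lemma \ref{second}(b). By part (a) of that lemma, the seed is the restriction of $\xi\circ\sigma$, where $\sigma(0)\in R_{s+1}^+\subset R_t^+$. In particular $|\sigma(0)|\le s+2$.

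We claim that along any chain
$$\omega_i(y)=\xi(\sigma(z_i+y))\ \text{ for }|y|\le L,\qquad|\sigma(z_i)|\le t+s+2 .$$
Suppose this holds for $i$. By Lemma \ref{second}(a), $\omega_{i+1}$ is the restriction of $\xi\circ\sigma'$ for some $\sigma'$ with $|\sigma'(0)|\le t+s+2$. By the definition of a chain, it agrees with $\xi(\sigma(z_{i+1}+\cdot))$ on $B(0,L-1)$. Then $A_4$ gives $\sigma'=\sigma(z_{i+1}+\cdot)$, which proves the claim. So there are no conflicts, $\hat\xi=\xi\circ\sigma$ on $D$, and $\sigma(D)\subset B(0,2t+1)$.

The set $R_t^+$ is connected and contains $\sigma(0)$. By Lemma \ref{second}(b), the preimage under $\sigma$ of any path in $R_t^+$ from $\sigma(0)$ carries a chain. Hence $R_t\subset\sigma(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Apply Lemma \ref{works}. The probabilities of the complements of $A_1,\dots,A_4$ sum to at most $Ct^{2d}\exp(-s^{\gamma'})$, which is less than $t^{2d}\exp(-s^\gamma)$ for large $s$.
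\end{proof}

\begin{remark}
The colors of the tree enter the proof only through Lemma \ref{counts}, so the theorems tolerate errors. Suppose each reported color is changed independently according to a known invertible stochastic matrix. The indicator of each label then has a bounded unbiased estimator. Use the product of these estimators in place of the product of the indicators. The summands in Hoeffding's inequality become bounded by $e^{O(L)}$, which Lemma \ref{counts} absorbs.
\end{remark}

\subsection{Boxes: Proof of Corollary \ref{box}}
Take $s=\lfloor\sqrt n\rfloor-2$ and $\gamma=3/4$. If $\K(n+\sqrt n)\subset R_t$ and the conclusion of Theorem \ref{finite} holds, then $D\supset\K(n)$, and restricting $\hat\xi$ reconstructs $\K(n)$. By Lemma \ref{growth}, $B(0,ct)\subset R_t$ with probability at least $1-e^{-ct}$. This proves (a).

For the first claim in (b) it suffices to show that $\Prob(\K(at/d)\subset R_t)\to1$ for each $a<u$. This is a case of the shape theorem for branching random walk \cite{Big,CP}, and we include the short argument.

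Choose $a'\in(a,u)$ and $\delta>0$ with $(1-\delta)a'>a$, and let $Q=[-a'/d,a'/d]^d$. By convexity of $\cosh$, the rate function of the walk at any $y\in Q$ satisfies
$$\sup_\theta\Big(\theta\cdot y-\ln\frac1d\sum_i\cosh\theta_i\Big)\le\sup_{h\ge0}\,(a'h-\ln\cosh h)=I(a')<\ln m .$$
By Cram\'er's theorem, for each $\varepsilon>0$ there are $k$ and $z$ with $|z/k-y|<\varepsilon$ and $m^kP^k(0,z)>1$. The descendants of a particle that advance by exactly $z$ in every block of $k$ steps form a supercritical Galton--Watson process. As $N_j\to\infty$, almost surely some particle starts such a process that survives. So every large generation $j$ has a particle within distance $2\varepsilon j$ of $jy$.

Use this for $j=\lfloor(1-\delta)t\rfloor$ and all $y$ in a finite $\varepsilon$-net of $Q$. If $\varepsilon$ is small compared with $\delta$, then Lemma \ref{growth}, applied to these finitely many particles, shows that all sites of $jQ\supset\K(at/d)$ are visited by time $t$ with probability tending to one.

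Now let $T<d/u$. Choose $a\in(u,d/T)$, with $a<1$ if $u<1$. We claim that $\Prob(R_t\subset B(0,at))\to1$. This is trivial if $u=1$. Otherwise note that, for each of the $2^d$ sign vectors $e$, the projection $e\cdot S$ along a line of descent is a simple random walk on $\Z$. By Chernoff's bound, the expected number of particles outside $B(0,at)$ up to time $t$ is at most $2^d(t+1)\exp(t(\ln m-I(a)))$, which tends to zero.

Every translate of $\K(n)$ has a corner of norm at least $dn$. It therefore contains at least $cn^d$ sites outside $B(0,aTn)$. On the event $R_{Tn}\subset B(0,aTn)$, the observation is a function of the walk and of the colors inside that ball. The output then matches $\xi\circ\sigma$ for a given $\sigma$ with conditional probability at most $e^{-cn^d}$. Only polynomially many $\sigma$ are allowed, and the second claim in (b) follows. \qed

\section{The infinite scenery: Proof of Theorem \ref{main}}\label{infinite}
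Run $\Lambda^{t,s}$ with $s=s_t=\lceil(\ln t)^2\rceil$ for all $t\ge10$. Let $\xi^t$ be its output, $D_t$ the domain of $\xi^t$, and $L_t$ the corresponding value of $L$. We align successive outputs as follows. If there is exactly one isometry $\pi$ such that $\xi^{t+1}\circ\pi$ and $\xi^t$ are defined and equal on $B(0,L_t)$, call it $\pi_t$. Otherwise let $\pi_t$ be the identity. Put
$$\bar\xi^{\,t}=\xi^t\circ\pi_{t-1}\circ\dots\circ\pi_{10},\qquad\Lambda(\chi)(z)=\lim_{t\to\infty}\bar\xi^{\,t}(z),$$
with the value $0$ where the limit does not exist. This map is measurable and does not involve the law of the colors.

With $\gamma=3/4$, the error bounds $t^{2d}\exp(-s_t^\gamma)$ are summable. By the Borel--Cantelli lemma and Lemma \ref{growth}, almost surely, for all large $t$, the events $A_1,\dots,A_4$ hold at level $t$ and $B(0,ct)\subset R_t$. For such $t$, let $\sigma_t$ be the isometry given by Lemma \ref{works}.

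Since $|\sigma_t(0)|\le s_t+2$, we have $\sigma_t(B(0,L_t))\subset R_t\subset R_{t+1}$ for large $t$. So $\pi=\sigma_{t+1}^{-1}\circ\sigma_t$ meets the requirement in the definition of $\pi_t$. Any $\pi$ that meets it has $\sigma_{t+1}(\pi(0))\in\sigma_{t+1}(D_{t+1})\subset B(0,4t)$, and $A_4$ at level $t$ then forces $\sigma_{t+1}\circ\pi=\sigma_t$. Hence $\sigma_{t+1}\circ\pi_t=\sigma_t$ for all large $t$.

It follows that $\sigma_t\circ\pi_{t-1}\circ\dots\circ\pi_{10}$ is eventually equal to a fixed isometry $\sigma$, and then $\bar\xi^{\,t}=\xi\circ\sigma$ on $\sigma^{-1}(R_t)$. These sets increase to $\Z^d$. Therefore $\Lambda(\chi)=\xi\circ\sigma$ almost surely. \qed

\end{document}
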